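\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\SVD}{{\sf SVD}}
\newcommand{\T}{^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Sharp Statistical and Computational Thresholds\\ for Common Subspace Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We observe $L$ symmetric $n\times n$ matrices, each a rank $r$ signal plus Gaussian noise, and the signals share a column space. The signal-to-noise ratio (SNR) needed to estimate this subspace efficiently has been known only up to constants and powers of $r$. We determine it exactly, in the low-degree framework, for every $L\ge2$ and every growing rank $r=o(n)$. Let $\theta$ be the total SNR. For fixed $L$ we show that the minimax risk tends to $\min\{1,1/\theta\}$. We give a polynomial-time algorithm that attains this risk when $\theta>\frac12\sqrt{L+2}$, and we prove that polynomials of degree $r^{1/5}$ have vanishing correlation with the subspace when $\theta<\frac12\sqrt{L+2}$. The same threshold holds when $L$ grows at any rate. In particular, there is no statistical-computational gap for two matrices, and there is one for three or more. The gap is caused by noncommutativity of the signal matrices.
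\end{abstract}

\section{Introduction}
Multilayer networks and multi-view data are often summarized by a subspace common to all layers. In the \emph{common subspace model} \cite{arroyo,agterberg} one observes
\begin{equation}\label{model}
A_l=S_l+W_l,\qquad S_l=UR_lU\T,\qquad l=1,\dots,L.
\end{equation}
Here $U\in\mathbb R^{n\times r}$ is orthonormal and the \emph{cores} $R_l$ are unknown symmetric matrices. The $W_l$ are independent {\sf GOE} matrices, with variance $1/n$ off the diagonal and $2/n$ on it. For a fixed $K>1$ we use the parameter space and risk
\[
\mathcal P(\theta)=\Big\{(U,R):\ \theta I\preceq\sum_lR_l^2\preceq K\theta I\Big\},\qquad
\mathcal R(\hat U)=\frac1r\E\|\sin\Theta(\hat U,U)\|_F^2 .
\]

Agterberg \cite{agterberg} showed that at bounded rank the computational threshold has order $\theta\asymp\sqrt L$. In the notation of that paper $\theta=2L\lambda^2/(n\sigma^2)$, so this reads $\lambda/\sigma\asymp\sqrt n/L^{1/4}$. At general rank the algorithmic guarantee there requires $\theta\gtrsim r^2\sqrt L$ and $r\le L$. The paper asks for the correct dependence on $r$ and for sharp phase transitions. These questions matter most when $L$ is fixed. The statistical and computational thresholds then have the same order, and only their exact values can tell whether a gap exists.

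\subsection{Main Contributions}
The answer is given by the number
\[
\theta_L:=\frac{\sqrt{L+2}}2 .
\]

\begin{theorem}[Informal Statement of Main Results]
Suppose that $L\ge2$ is fixed, $r\to\infty$ and $r=o(n)$.
\begin{itemize}
\item (Weak SNR) If $\theta\le1$, the minimax risk tends to $1$.
\item (Moderate SNR) If $1<\theta<\theta_L$, the minimax risk tends to $1/\theta$. However, for some distribution of the cores, every polynomial of degree $r^{1/5}$ is asymptotically uncorrelated with $UU\T$.
\item (Strong SNR) If $\theta>\theta_L$, polynomial-time estimators come arbitrarily close to the minimax risk $1/\theta$.
\end{itemize}
If instead $L\to\infty$, the low-degree bound holds for $\theta=\gamma\theta_L$ with any fixed $\gamma<1$, and consistent estimation is possible in polynomial time for any fixed $\gamma>1$.
\end{theorem}

Since $\theta_2=1$ and $\theta_3=\sqrt5/2$, the moderate regime is empty for two matrices and nonempty for three or more. The threshold does not depend on the growth rate of $r$ or on $K$. In the units of \cite{agterberg} it is
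\[
\frac\lambda\sigma=\frac{\sqrt n\,(L+2)^{1/4}}{2\sqrt L}.
\]
The gap does not come from sparsity or discreteness, as the hard subspace is uniformly distributed. We also find the threshold for each ensemble of cores built from random matrices (Theorem \ref{thm:ensemble}). The number $\theta_L$ is the worst case over these ensembles.

\subsection{Paper Organization}
Section \ref{sec:alg} describes the algorithm and Section \ref{sec:results} states the results. Sections \ref{sec:related} and \ref{sec:disc} discuss earlier work and open problems. The appendices contain the proofs.

\subsection{Notation}
Throughout, $n\to\infty$, $r=o(n)$, and $L\ge2$ is either fixed or tends to infinity. We write $\|\cdot\|$ for the operator norm, and $o_P(1)$ for a matrix refers to this norm. The leading $r$ left singular vectors of $Y$ are $\SVD_r(Y)$. We put $P=UU\T$, $\Phi(Q)=\sum_lR_lQR_l$, and $Q(V)=U\T VV\T U$ for orthonormal $V$. Running time counts arithmetic operations, with Gaussian sampling and eigendecomposition allowed.

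For a word $w=l_1\cdots l_d$ we write $x_w=x_{l_1}\cdots x_{l_d}$. A real noncommutative polynomial $f=\sum_wc_wx_w$ is \emph{symmetric} if $c_w$ is unchanged when $w$ is reversed. With $f_d$ the part of degree $d$, we set
\[
\|f\|_2^2=\sum_wc_w^2,\qquad\|f\|_*=\sum_d(d+1)\|f_d\|_2 .
\]
We let $s=(s_1,s_2,\dots)$ be free semicircular variables with trace $\tau$. For a tuple of Hilbert space operators,
\[
\nu(b)=\Big\|\sum_lb_l\otimes\bar b_l\Big\|,
\]
in the spatial (minimal) tensor norm.

\section{Memory-Corrected Power Iteration with Polynomial Initialization}\label{sec:alg}
We first set aside a small part of the signal. Draw independent {\sf GOE} matrices $\tilde W_l$ and antisymmetric Gaussian matrices $\Xi_l$ with off-diagonal variance $1/n$, and put
\begin{equation}\label{split}
A_l'=\sqrt{1-2\eps^2}\,A_l-\sqrt2\eps\tilde W_l,\qquad
B_l=\eps A_l+\sqrt{1/2-\eps^2}\,\tilde W_l+\Xi_l/\sqrt2 .
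\end{equation}
Then $A'$ follows \eqref{model} with SNR $(1-2\eps^2)\theta$. The matrices $B_l-\eps S_l$ have i.i.d.\ $\mathcal N(0,1/n)$ entries and are independent of $A'$.

Given an estimate $V_t$, power iteration would compute $\SVD_r[A_1'V_t,\dots,A_L'V_t]$. We subtract from each block a term involving $V_{t-1}$, which removes the effect of reusing the noise. This is an Onsager correction, as in approximate message passing \cite{bayati}. Its coefficients are read off from the previous SVD.

\subsection{Warm Initialization via Noncommutative Polynomials}
For a symmetric $f$ define the Wick-ordered matrix
\[
\wick{f(A)}=\E\big[f(A+iW'')\mid A\big],
\]
where $W''$ is an independent copy of the noise. It is real and symmetric, has mean $Uf(R)U\T$, and can be computed by Wick's formula in time $(nL)^{O(\deg f)}$. We will see that all but $o(n)$ of its eigenvalues are at most $2\|f\|_*$. So its large eigenvalues are informative whenever $f(R)$ is much larger than $\|f\|_*$.

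The spectral sum of squares \cite{leilin,agterberg} corresponds to $f=(\sum_lx_l^2)^k$. For isotropic cores $f(R)=\theta^kI$ while $\|f\|_2=L^{k/2}$, so these polynomials need $\theta>\sqrt L$. Nested terms such as $\sum_{l,m}x_lx_m^2x_l$ do better. Algorithm 1 uses a finite family $\mathcal F$ of polynomials, given in Lemma \ref{lem:family}.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} \textbf{Input:} $A_1,\dots,A_L$, rank $r$, family $\mathcal F$, parameters $\eps$ and $T$.
\begin{enumerate}
\item Form $A'$ and $B$ by \eqref{split}.
\item Let $V$ be an orthonormal basis for the span of all eigenvectors with eigenvalue above $2$ of the matrices $\wick{f(A')}$, $f\in\mathcal F$. Pad $V$ to at least $r$ columns.
\item Set $V_1=\SVD_r[B_1V,\dots,B_LV]$ and $O_{1,l}=0$.
\item For $1\le t<T$, set $Y_l=A'_lV_t-O_{t,l}$ and $V_{t+1}=\SVD_r[Y_1,\dots,Y_L]$. Write $V_{t+1}=\sum_lY_lC_l$ with $C_l\in\mathbb R^{r\times r}$, and set $O_{t+1,l}=V_tC_l$.
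\end{enumerate}
\textbf{Output:} $\hat U=V_T$.}}

\section{Estimation Upper and Lower Bounds}\label{sec:results}

\begin{theorem}[Polynomial-Time Upper Bound]\label{thm:upper}
Fix $\gamma>1$ and $\eta>0$, and let $\theta=\gamma\theta_L$. For suitable $\mathcal F$, $\eps$ and $T$, Algorithm 1 runs in time $(nL)^{O(1)}$ and satisfies
\[
\sup_{\mathcal P(\theta)}\mathcal R(\hat U)\le\frac1\theta+\eta+o(1).
\]
If $L\to\infty$, one can take $T=1$ and the risk tends to zero.
\end{theorem}
\begin{proof}See Appendix \ref{app:upper}.\end{proof}

The theorem holds at every rank $r=o(n)$, bounded or not, and places no upper limit on $L$.

\subsection{Statistical and Computational Lower Bounds}
The risk in Theorem \ref{thm:upper} cannot be improved. With unlimited computation it is attainable down to $\theta=1$.

\begin{theorem}[Exact Minimax Risk]\label{thm:minimax}
For fixed $L$ and $\theta>0$,
$\ \inf_{\hat U}\sup_{\mathcal P(\theta)}\mathcal R(\hat U)\to\min\{1,1/\theta\}$.
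\end{theorem}
\begin{proof}See Appendix \ref{app:minimax}.\end{proof}

At growing rank, the statistic $\Tr\sum_lA_l^2$ detects the signal far below $\theta_L$. A lower bound for testing against pure noise is therefore unavailable, and we bound estimation directly, in the framework of \cite{sw}.

\begin{theorem}[Computational Lower Bound]\label{thm:lower}
Fix $0<\gamma<1$, let $\theta=\gamma\theta_L$, and suppose $r\to\infty$. There are a prior giving mass $1-o(1)$ to $\mathcal P(\theta)$ and a constant $C$ with the following property. For large $n$, every $n\times n$ matrix $F(A)$ whose entries are polynomials of degree at most $r^{1/5}$ in the entries of $A_1,\dots,A_L$ satisfies
\begin{equation}\label{corr}
\E\,\Tr\big(F(A)P\big)\le C\sqrt{\frac rn}\;\|P\|_F\,\big(\E\|F(A)\|_F^2\big)^{1/2}.
\end{equation}
In particular $\E\|F(A)-P\|_F^2\ge(1-o(1))\|P\|_F^2$.
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

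The constant matrix $F=I$ already has correlation $\sqrt{r/n}$, so the data improve on it by at most a bounded factor. Degree $O(\log n)$ is the usual proxy for polynomial time, and it is covered once $r\gg\log^5n$.

\subsection{The Origin of the Threshold}
Fix $L$, and let $y=(y_1,\dots,y_L)$ be symmetric polynomials in finitely many variables. The prior $\Pi_y$ is the law of
\begin{equation}\label{prior}
S_l=X\,y_l(G)\,X\T .
\end{equation}
Here $G$ is a tuple of independent $r\times r$ {\sf GOE} matrices with off-diagonal variance $1/r$, and $X\in\mathbb R^{n\times r}$ is independent of $G$ with i.i.d.\ $\mathcal N(0,1/n)$ entries. The subspace $U=X(X\T X)^{-1/2}$ is uniform, and the cores are $y_l(G)+o_P(1)$.

\begin{theorem}[Threshold for an Ensemble of Cores]\label{thm:ensemble}
Suppose $r\to\infty$ and the signal has law $\Pi_y$.
\begin{enumerate}
\item[(a)] If $\nu(y(s))<1$, then \eqref{corr} holds for all $F$ of degree at most $r^{1/5}$.
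\item[(b)] If $\nu(y(s))>1$ and $\sum_ly_l(s)^2$ is invertible, then a polynomial-time estimator has $\limsup\mathcal R(\hat U)<1$. Moreover, for every $C$ some $F$ of bounded degree violates \eqref{corr}.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

For commuting cores $\nu(y)=\|\sum_ly_l^2\|$, and we recover the transition for a single spiked matrix \cite{bgn}. For noncommuting cores $\nu$ can be smaller. The next result says by how much.

\begin{proposition}\label{prop}
Fix $L\ge2$.
\begin{enumerate}
\item[(a)] Bounded self-adjoint operators with $\sum_lR_l^2\succeq\theta$ satisfy $\nu(R)\ge\theta/\theta_L$.
\item[(b)] For every $\eta>0$ there are symmetric polynomials $y_l$ with $\|\sum_ly_l(s)^2-1\|\le\eta$ and $\nu(y(s))\le(1+\eta)/\theta_L$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{app:prop}.\end{proof}

\section{Related Work}\label{sec:related}
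The closest work is \cite{agterberg}. Thresholds of the same order, without constants, were obtained for low-rank mixtures \cite{lyuxia}, multilayer blockmodels \cite{lzz} and tensor SVD \cite{zhangxia}. Those gaps appear only as the number of layers diverges. For a fixed number of views at bounded rank, the information-theoretic limits are computed in \cite{barbier}. The recent works \cite{ysl,ghl} find sharp thresholds in such models and show that there is no gap for the priors they consider. Our results show that this changes when the rank grows.

Our initialization is related to the walk-based estimators of \cite{hs}. Its noise bound is a matrix form of the Haagerup--Bo\.zejko inequality, and our estimates of Wick pairings follow Buchholz \cite{buchholz}. The lower bound combines the cumulant method of Schramm and Wein \cite{sw}, the tree formula of \cite{bk,ar}, and the strong convergence theorem of \cite{cgv}.

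The number $1/\theta_L$ is the edge of the free hyperspherical law, computed by Banica, Collins and Zinn-Justin \cite{bcz}. Their result suggested Proposition \ref{prop}, and our hard cores imitate the coordinates of the free sphere. For unitaries the analogue of Proposition \ref{prop}(a) has the larger constant $2\sqrt{L-1}/L$ \cite{pisier97,hastings}. Our proof uses the Temperley--Lieb operators of \cite{hn} and a form of operator scaling \cite{gurvits}.

\section{Discussion}\label{sec:disc}
We close with the limits of these results.
\begin{itemize}
\item \textbf{Beyond low degree.} Theorem \ref{thm:lower} is an unconditional statement about polynomials. For general algorithms it is only evidence, and the low-degree heuristic has counterexamples in other models \cite{mao}.
\item \textbf{Running time.} The degree of $\mathcal F$ grows as $\gamma\downarrow1$. For fixed $L$ we obtain it by compactness, with no explicit bound.
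\item \textbf{Other regimes.} We assume Gaussian noise and bounded $K$. We do not treat $r\asymp n$, or the exact minimax risk below $\theta_L$ when $L\to\infty$.
\end{itemize}

\appendix
\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}
We argue along an arbitrary sequence of parameters in $\mathcal P(\theta)$, which gives uniformity. Write $Q\succsim c$ if all but $o_P(r)$ eigenvalues of $Q$ are at least $c-o_P(1)$. The first two lemmas assume $\theta=\gamma\theta_L$ with $\gamma>1$. For a noncrossing pairing $\pi$ of $2k$ points, let $x_\pi=L^{-k/2}\sum_wx_w$, summed over words whose paired letters agree.

\begin{lemma}\label{lem:family}
There is a family $\mathcal F$ of symmetric polynomials with $\|f\|_*\le1$, of bounded size and degree, such that $\max_{f\in\mathcal F}v\T f(R)v\ge3$ for all cores in $\mathcal P(\theta)$ and all unit vectors $v$. If $L\to\infty$, then for large $L$ one fixed linear combination of the $x_\pi$ suffices.
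\end{lemma}

\begin{lemma}\label{lem:seed}
Apply Step 2 of Algorithm 1 to data from \eqref{model}. Then $V$ has $o_P(n)$ columns. For fixed $L$ there is $\delta>0$ with $Q(V)\succsim\delta$. If $L\to\infty$, there is $C$ such that for every $\delta>0$ the expected number of eigenvalues of $Q(V)$ below $\delta$ is at most $(C\delta+o(1))r$.
\end{lemma}

\begin{lemma}\label{lem:svd}
Let $Y=UN+H$ have at least $r$ columns, with $\|N\|=O(1)$, $H\T H=I+o_P(1)$ and $U\T H=o_P(1)$. Put $\Gamma=NN\T$. Then $\sigma_{\min}(Y)\ge1-o_P(1)$ and $Q(\SVD_r(Y))=\Gamma(I+\Gamma)^{-1}+o_P(1)$.
\end{lemma}

\begin{lemma}\label{lem:refine}
Let $L$ and $\theta>1$ be fixed. Let $Z$ be an orthonormal matrix with $o(n)$ columns, independent of $W$, whose span contains $U$. Suppose that $V_1=ZZ\T V_1+o_P(1)$ and $Q(V_1)\succsim c_1>0$. Then Step 4, applied to data from \eqref{model}, gives $Q(V_t)\succsim c_t$ for each fixed $t$, where $c_{t+1}=\theta c_t/(1+\theta c_t)$. Moreover $c_t\to1-1/\theta$.
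\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $\eps$ so that $\gamma(1-2\eps^2)>1$, and apply Lemmas \ref{lem:family} and \ref{lem:seed} to $A'$. Let $V$ have $m$ columns. Then
\[
Y=[B_1V,\dots,B_LV]=UN+H,\qquad \Gamma=NN\T=\eps^2\Phi(Q(V)).
\]
Given $A'$, the $n\times mL$ matrix $H$ has i.i.d.\ $\mathcal N(0,1/n)$ entries. If $E$ is the spectral projection of $Q(V)$ on $[0,\delta)$, then
\begin{equation}\label{gamma}
\Phi(Q(V))\succeq\delta\big(\theta I-\Phi(E)\big),\qquad
\operatorname{rank}\Phi(E)\le L\operatorname{rank}E,\qquad \Tr\,\Phi(E)\le K\theta\operatorname{rank}E .
\end{equation}

\textbf{Fixed $L$.} Lemma \ref{lem:svd} and \eqref{gamma} give $Q(V_1)\succsim c_1$ for some $c_1>0$. Extend $V$ to an orthogonal matrix $\bar V$ that depends only on $A'$. The matrices $(B_l-\eps S_l)\bar V$ are independent of $A'$. Choose a deterministic $\bar m=o(n)$ with $\mathbb P(m\le\bar m)\to1$, and let $Z$ span $U$ and the first $\bar m$ columns of each of these matrices. Lemma \ref{lem:refine} then applies to $A'$. Taking $\eps$ small and $T$ large gives the result.

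\textbf{Growing $L$.} Standard Gaussian bounds give $\|HH\T-(mL/n)I\|=O_P(1+\sqrt{mL/n})$ and $\|HN\T\|=O_P(\sqrt\theta)$. Since $\theta\asymp\sqrt L$,
\[
YY\T-(mL/n)I=U\Gamma U\T+o_P(\theta).
\]
By Weyl's inequality, $\|(I-V_1V_1\T)U\Gamma^{1/2}\|^2=o_P(\theta)$. By \eqref{gamma}, at most $2K\operatorname{rank}E$ eigenvalues of $\Gamma$ are below $\eps^2\delta\theta/2$. So $\mathcal R(V_1)\le2KC\delta+o(1)$ for every $\delta>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:family}}
Let $R$ be a self-adjoint tuple with a cyclic unit vector $\Omega$, and put $\omega(\cdot)=\langle\Omega,\cdot\,\Omega\rangle$. We claim that
\begin{equation}\label{growth}
\text{if }\ \sum_{|w|=d}|\omega(R_w)|^2\ \text{ is polynomially bounded in $d$, then }\nu(R)\le1 .
\end{equation}
Indeed, let $\mathbf T=\sum_lR_l\otimes\bar R_l$ and $\xi=R_u\Omega\otimes\overline{R_v\Omega}$. Then $\langle\xi,\mathbf T^d\xi\rangle=\sum_{|w|=d}\omega(R_u^*R_wR_u)\overline{\omega(R_v^*R_wR_v)}$, which is polynomially bounded by Cauchy--Schwarz. So the spectral measure of $\xi$ lies in $[-1,1]$. Such vectors have dense span, which proves \eqref{growth}.

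\textbf{Fixed $L$.} There is $d_0$ such that, for all $r$, all cores in $\mathcal P(\theta)$ and all unit $v$, some $d\le d_0$ satisfies
\[
\sum_{|w|=d}(v\T R_wv)^2>16(d+1)^2 .
\]
Otherwise take a pointwise limit $\omega$ of the states $p\mapsto v\T p(R)v$ along counterexamples with $d_0\to\infty$. Its GNS representation is a tuple with $\theta\preceq\sum_lR_l^2\preceq K\theta$, and $\nu(R)\le1$ by \eqref{growth}. This contradicts Proposition \ref{prop}(a).

The array $(v\T R_wv)_w$ is invariant under reversal. For each $d\le d_0$ take a $\frac14$-net of the $\|\cdot\|_2$-unit sphere of symmetric homogeneous polynomials of degree $d$, and divide its elements by $d+1$. These polynomials form $\mathcal F$.

\textbf{Growing $L$.} Put $\vartheta=\gamma/2>1/2$, so that $\theta\ge\vartheta\sqrt L$. For a formal combination $f=\sum c_\pi x_\pi$ let $|f|^2=\sum c_\pi^2$. The $x_\pi$ become orthonormal as $L\to\infty$, so $\|f\|_2\to|f|$.

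Suppose $f$ is symmetric, $|f|^2=m$ and $f(R)\succeq mI$. This holds for $f=1$ and $m=1$. Put
\[
h=\vartheta L^{-1/2}\sum_lx_lfx_l,\qquad a=\vartheta^2m .
\]
Then $|h|^2=a$ and $h(R)\succeq aI$. The power $h^i$ involves only pairings with exactly $i$ outermost arcs, and $|h^i|^2=a^i$. Hence $f'=\sum_{i=0}^Nh^i$ has the same properties as $f$, with $m'=\sum_{i=0}^Na^i$.

Fix $c\in(1,4\vartheta^2)$. Since $\sum_{i\ge0}a^i\ge4a$, a large $N$ gives $a'\ge ca$. After finitely many steps $a>1$. Then $h^i(R)\succeq a^iI$, while $\limsup_L\|h^i\|_*\le Ci^{3/2}a^{i/2}$. Take $\mathcal F=\{3a^{-i}h^i\}$ with $i$ large. \qed

\subsection{Proof of Lemma \ref{lem:seed}}
We use the following \emph{pairing bound}. Consider a product of matrices $R_{l_j}$, each acting on one of several tensor factors, in which each of the labels $l_1,\dots,l_b$ occurs twice. Its sum over the labels has norm at most $\|\sum_lR_l^2\|^b$. This holds because the sum is a product of $2b$ operators, each of which is the row $[R_1,\dots,R_L]$ or its transpose, tensored with an identity.

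Fix $f\in\mathcal F$, and put $M=\wick{f(A)}$ and $M_0=\wick{f(W)}$. We claim that
\begin{gather}
\limsup n^{-1}\E\,\Tr M_0^{2p}\le1\quad\text{for every }p,\label{m0}\\
\E\|M-M_0\|_F^2=O(r),\qquad\E\|MU\|_F^2=O(r),\qquad\E\|U\T MU-f(R)\|_F^2=O(r^2/n).\label{m1}
\end{gather}
In Wick's formula for one trace with $2m$ {\sf GOE} factors, each term has weight $n^{-m}$ and at most $m+1$ index loops. Equality holds only for noncrossing pairings without twists. Wick ordering removes the terms that pair two factors from the same copy of $f$.

For \eqref{m0}, first let $f$ be homogeneous of degree $d$. In each term the sum over labels is a contraction of $2p$ copies of the coefficient array, none contracted with itself. By repeated Cauchy--Schwarz it is at most $\|f\|_2^{2p}$. The number of leading terms is the $2p$-th semicircular moment of the $d$-th Chebyshev polynomial, which is at most $(d+1)^{2p}$. Minkowski's inequality and $\|f\|_*\le1$ give \eqref{m0}.

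For \eqref{m1}, expand $M$ according to which positions carry $S$ and which carry $W$. Consider the expected squared norm of a summand with $m$ noise positions. A loop containing neither $S$ nor $P$ gives a factor $n$. Any other loop gives $r$ times a normalized trace of cores.

The product of these normalized traces, summed over labels against the coefficients, is $O(1)$. This is clear for fixed $L$. For $f=x_\pi$, labels are identified along Wick pairs and along the $2k$ arcs of the two copies of $\pi$. They form $a$ cycles, each using at least two arcs, and $b$ paths joining two signal factors, each using at least one. Thus $2a+b\le2k$, and the pairing bound gives $L^{-k}L^a(K\theta)^b=O(1)$.

In the first two quantities of \eqref{m1} some loop contains $S$ or $P$, so every term is $O(r)$. In the third, the summand with $m=0$ equals $f(R)$. For $m\ge1$, a term with at most $m$ loops is $O(r/n)$. The only term with $m+1$ loops is the nested pairing, which puts the two factors $P$ in different loops and is $O(r^2/n)$. This proves \eqref{m1}.

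By \eqref{m0}, $M_0$ has $o_P(n)$ eigenvalues above $3/2$. The number of eigenvalues of $M$ above $2$ exceeds this by at most $4\|M-M_0\|_F^2$. So $V$ has $o_P(n)$ columns.

Finally, $u\T Mu\le2+\|Mu\|\,\|V\T u\|$ for every unit $u$. For $\Lambda>0$, consider a subspace of $\mathbb R^r$ on which, for all $f\in\mathcal F$,
\[
\|MUv\|\le\Lambda\|v\|\quad\text{and}\quad\|(U\T MU-f(R))v\|\le\|v\|/2 .
\]
On it $\|V\T Uv\|\ge\|v\|/(2\Lambda)$, by Lemma \ref{lem:family}. By \eqref{m1} it can be chosen with expected codimension at most $(C\Lambda^{-2}+o(1))r$. For fixed $L$, $\|M\|$ is bounded by a constant $\Lambda$ on the event $\max_l\|W_l\|\le3$, so the codimension is $o_P(r)$. Take $\delta=1/(4\Lambda^2)$. \qed

\subsection{Proof of Lemma \ref{lem:svd}}
We have $Y\T Y=I+N\T N+o_P(1)$ and $U\T Y=N+o_P(1)$. So all singular values are at least $1-o_P(1)$, and those after the $r$-th are $1+o_P(1)$. Hence $N$ is $o_P(1)$ on the span of the corresponding right singular vectors. It follows that
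\[
Q(\SVD_r(Y))=N(Y\T Y)^{-1}N\T+o_P(1)=\Gamma(I+\Gamma)^{-1}+o_P(1).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:refine}}
Define polynomials by $u_\emptyset=1$ and $x_lu_w=u_{lw}+u_{w'}$, where the last term is present only if $w=lw'$. The $u_w(s)$ are orthonormal for $\tau$. For a fixed polynomial $p$, the matrix $p(W)$ has norm $O_P(1)$, an orthogonally invariant law, and normalized trace tending to $\tau(p(s))$. Concentration on the orthogonal group and a net of size $e^{o(n)}$ therefore give
\begin{equation}\label{iso}
Z\T u_w(W)\T u_{w'}(W)Z=\mathbf 1\{w=w'\}I+o_P(1).
\end{equation}
We show by induction that there are matrices $a_{t,w}=O_P(1)$, vanishing for $|w|\ge t$, with
\[
V_t=\sum_wu_w(W)Za_{t,w}+o_P(1),\qquad O_{t,l}=\sum_wu_w(W)Za_{t,lw}+o_P(1).
\]
These matrices may depend on $W$. The claim holds for $t=1$. If it holds for $t$, then
\[
Y_l=UR_lU\T V_t+H_l,\qquad H_l=\sum_wu_{lw}(W)Za_{t,w}+o_P(1).
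\]
By \eqref{iso} and $V_t\T V_t=I$, Lemma \ref{lem:svd} applies with $\Gamma=\Phi(Q(V_t))$. In particular $C_l=O_P(1)$. The claim follows for $t+1$, with $a_{t+1,lw}=a_{t,w}C_l$ and $a_{t+1,\emptyset}=Z\T\sum_lS_lV_tC_l$. As in \eqref{gamma}, $Q(V_t)\succsim c_t$ implies $\Gamma\succsim\theta c_t$, and so $Q(V_{t+1})\succsim c_{t+1}$. Finally $1/c_{t+1}=1+1/(\theta c_t)$, which gives the limit. \qed

\section{Proofs of the Minimax Risk and Lower Bounds}
\subsection{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}
\textbf{Lower bound.} Take $R_l=\sqrt{\theta/L}\,I$ and $U$ uniform. The sufficient statistic $\bar A=L^{-1/2}\sum_lA_l$ is $\sqrt\theta P$ plus {\sf GOE} noise. The posterior density is proportional to $\exp(\frac n2\sqrt\theta\,\Tr\bar AP)$. By sign symmetry, $\E[P\mid\bar A]$ is diagonal in an eigenbasis $(v_i)$ of $\bar A$. Exchanging two basis vectors shows that its entries are ordered like the eigenvalues $\lambda_i$. So the Bayes estimator is the leading $r$-dimensional eigenspace.

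By \eqref{iso}, the moments of $r^{-1}\sum_i\|U\T v_i\|^2\delta_{\lambda_i}$ converge in probability. The limit is the spectral measure at $e_1$ of the half-line Jacobi matrix with off-diagonal entries $1$ and diagonal $(\sqrt\theta,0,0,\dots)$. This measure has a density on $[-2,2]$ and, if $\theta>1$, an atom of mass $1-1/\theta$ above $2$. Since $r=o(n)$, we have $\lambda_r\ge2-o_P(1)$. Thus $r^{-1}\sum_{i\le r}\|U\T v_i\|^2\le(1-1/\theta)_++o_P(1)$.

\textbf{Upper bound.} Let $\theta>1$, fix $\eta>0$, and split by \eqref{split} with $\eps$ small. Let $X\in\mathbb R^{n\times r}$ have i.i.d.\ $\mathcal N(0,1/n)$ entries, and let $0<\delta<1$. Call $X$ \emph{good} if $Q(\SVD_r(X))\succeq\delta I/4$. By Lemma \ref{lem:svd}, $X+\sqrt\delta U$ is good with probability tending to one. The shift has relative entropy $\delta nr/2$, so $X$ is good with probability at least $e^{-\delta nr}$ for large $n$.

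Draw $\lceil e^{2\delta nr}\rceil$ copies of $X$ and run Step 4 on $A'$ from each $V_1=\SVD_r(X)$. With probability tending to one some copy is good, and the first good copy is independent of $A'$. By Lemma \ref{lem:refine}, for large $T$ its output satisfies $r^{-1}\Tr Q(V_T)\ge1-1/\theta-\eta-o_P(1)$.

It remains to select an output. The matrices $A_l''=(B_l+B_l\T)/\sqrt2$ equal $\sqrt2\eps S_l$ plus {\sf GOE} noise independent of all outputs. Choose a polynomial $g$ with $g(0)=0$ and $|g-1|\le\eta$ on $[2\eps^2\theta,2\eps^2K\theta]$. Put $f=g(\sum_lx_l^2)$ and $M=\wick{f(A'')}$, so that $\|\E M-P\|\le\eta$.

For the analysis, project each noise matrix in $A''$ onto $\{\|\cdot\|\le3\}$. This changes $M$ with vanishing probability and changes $\E M$ by $o(1)$. It makes $\Tr V\T MV$ a $C\sqrt r$-Lipschitz function of the noise in Frobenius norm. So a deviation of $\eta r$ has probability at most $2e^{-cnr}$, where $c>0$ does not depend on $\delta$ or $T$. Take $\delta<c/2$ and select the output that maximizes $\Tr V\T MV$. By a union bound its risk is at most $1/\theta+5\eta+o(1)$. \qed

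\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:ensemble}}\label{app:lower}
We use priors $S_l=XR_lX\T$ as in \eqref{prior}, of two kinds:
\begin{enumerate}
\item[(I)] $L$ is fixed and $R_l=y_l(G)$, with $\nu(y(s))<1$.
\item[(II)] $L\to\infty$ and $R_l=\sqrt{\theta'/L}\,G_l$, with $\theta'=\gamma'\theta_L$ and $\gamma'<1$.
\end{enumerate}
Steps 1--4 prove \eqref{corr} for both, and so prove Theorem \ref{thm:ensemble}(a).

\medskip\noindent\textbf{Step 1: Two independent cores.}
Let $R'$ be an independent copy of $R$, and put $\mathbf T=\sum_lR_l\otimes R_l'$. We claim that there is $\mu\in(1/2,1)$ such that, for large $n$,
\begin{equation}\label{tmom}
\E\|\mathbf T\|^p\le\mu^p\qquad(1\le p\le\sqrt r).
\end{equation}
In case (I) we use Theorem 1.1 of \cite{cgv}. It states that a polynomial $\mathbf p$ with matrix coefficients of dimension at most $e^{cr\eps^2}$ satisfies, for $0<\eps\le1$,
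\[
\mathbb P\big(\|\mathbf p(G)\|\ge(1+\eps)\|\mathbf p(s)\|\big)\le\frac r{c\eps}e^{-cr\eps^2},
\]
where $c$ depends only on the degree and the number of variables. Conditioning on $R'$ gives $\|\mathbf T\|\le(1+\eps)\|\sum_ly_l(s)\otimes R_l'\|$. The algebra $C^*(s)$ is exact. So there are fixed matrices $m_l$ such that $\|\sum_lm_l\otimes b_l\|$ and $\|\sum_ly_l(s)\otimes b_l\|$ agree within a factor $1+\eps$ for all tuples $b$ \cite{pisier03}. A second application gives $\|\mathbf T\|\le(1+\eps)^4\nu(y(s))$, outside an event of probability $e^{-c'r}$. The $L^{2p}$ norm of $\|\mathbf T\|$ is bounded for $p\le\sqrt r$, and \eqref{tmom} follows.

In case (II), Wick's formula and the pairing bound give, for even $p$,
\[
\E\Big\|\sum_lG_l\otimes G_l'\Big\|^p\le r^2\,\E\|G_1\|^p\;\E\Big\|\sum_lG_l^2\Big\|^{p/2}.
\]
Take $p\in[\sqrt r,2\sqrt r]$. Then $r^{2/p}\to1$ and the $L^p$ norm of $\|G_1\|$ tends to $2$. Bernstein's inequality and a net give $\|L^{-1}\sum_lG_l^2-I\|\to0$ in $L^p$. So the $L^p$ norm of $\|\mathbf T\|$ is at most $(2+o(1))\theta'/\sqrt L\to\gamma'$.

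\medskip\noindent\textbf{Step 2: Cumulants of the cores.}
Fix lengths $k_0\ge0$ and $k_1,\dots,k_m\ge1$ with sum $k\le r^{1/5}$. Let $\kappa$ be the array of joint cumulants of $\Tr R_{w_0},\dots,\Tr R_{w_m}$, indexed by words with $|w_i|=k_i$. We claim that
\begin{equation}\label{cum}
\|\kappa\|_2\le r\mu^{k/2}(Ck^3/r)^m .
\end{equation}
For $m=0$ we have $\|\kappa\|_2^2=\E\,\Tr\mathbf T^k$, and \eqref{tmom} applies. For $m\ge1$ we may assume $k_0\ge1$, since otherwise $\kappa=0$. The tree formula \cite{bk,ar} states that the joint cumulant of polynomials $\phi_0,\dots,\phi_m$ of a Gaussian vector $G$ is
\[
\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}\E\Big[\prod_{ij\in\mathcal T}\langle\nabla_i,\nabla_j\rangle\prod_{i}\phi_i(G^{(i)})\Big]\,du .
\]
The sum is over trees on $\{0,\dots,m\}$, and gradients are contracted with the covariance of $G$. The $G^{(i)}$ are jointly Gaussian copies of $G$. The correlation of two copies is the minimum of $u$ along the path joining them.

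There are at most $k^m$ trees. Each edge differentiates two of the $k$ letters, which gives at most $k^{2m}$ choices. An edge replaces $\Tr(G_aY)\Tr(G_aY')$ by $r^{-1}\Tr(YY'+YY'^{\top})$. So a tree merges all the traces into one, with a factor $r^{-m}$.

In case (I), fix the labels of the differentiated letters, their monomials, the differentiated variables and the transpositions. There are at most $C^m$ choices. Up to a coefficient of size at most $C^m$, each leaves an array $r^{-m}\E\,\Tr(\cdots)$. The trace contains at least $k-2m$ intact letters with free labels, and at most $Cm$ further {\sf GOE} factors. Compute the squared norm of this array using an independent copy of $(G^{(i)})_i$. Each sum over a free label produces a factor distributed as $\mathbf T$. By H\"older's inequality and \eqref{tmom}, the squared norm is at most $r^{2-2m}\mu^{k-2m}C^m$. This gives \eqref{cum}.

In case (II) each edge deletes two letters and leaves the array $(\theta'/L)\mathbf 1\{l=l'\}$ on their labels. Its norm is $\theta'/\sqrt L\le1$, and the rest of the argument is unchanged.

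\medskip\noindent\textbf{Step 3: Reduction to cumulants.}
This step follows \cite{sw}. We may take $F$ symmetric. The noise is standard Gaussian for $\langle t,t'\rangle=\frac n2\sum_l\Tr\,t_lt'_l$, and we use the same inner product for the values of $F$. Let $\|\cdot\|_B$ be the $L^2$ norm of a polynomial at a standard \emph{complex} Gaussian argument. In orthonormal coordinates, monomials are orthogonal and $\|t^\alpha\|_B^2=\alpha!$.

Put $F_0(z)=\E F(z+W)$ and $F_1(z)=\E F(z+A)$. The Hermite expansion and Jensen's inequality give
\[
\|F_1\|_B^2=\tfrac n2\E\big\|\E[F(A)\mid W]\big\|_F^2\le\tfrac n2\E\|F(A)\|_F^2 .
\]
Define the formal power series $\mathcal Z(t)=\E e^{\langle t,S\rangle}$ and $\mathcal K(t)=\E[XX\T e^{\langle t,S\rangle}]/\mathcal Z(t)$. Then $F_1=\mathcal Z(\partial)F_0$, so
\[
\E\langle XX\T,F(A)\rangle=\langle\mathcal K(\partial),\mathcal Z(\partial)F_0\rangle(0)=\langle\mathcal K_{\le D},F_1\rangle_B,\qquad D=r^{1/5}.
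\]
Hence $\E\,\Tr(FXX\T)\le\sqrt{2/n}\,\|\mathcal K_{\le D}\|_B(\E\|F\|_F^2)^{1/2}$. Also $\E\|XX\T-P\|_F^2=\E\|X\T X-I\|_F^2=r(r+1)/n$. It therefore suffices to prove $\|\mathcal K_{\le D}\|_B=O(r)$.

\medskip\noindent\textbf{Step 4: Summation.}
Adjoin a layer $0$ with $R_0=I$. Then $\langle t_0,\mathcal K(t)\rangle$ is the part of the enlarged $\log\mathcal Z$ that is linear in $t_0$. As a function of $(t_0,t)$ it has the same $B$-norm as $\mathcal K$, degree by degree. Integrating over $X$ gives
\[
\E_Xe^{\langle t,S\rangle}=\det\Big(I-\sum_lt_l\otimes R_l\Big)^{-1/2}=\exp\sum_{|w|\ge1}\frac{\Tr R_w\,\Tr\,t_w}{2|w|}.
\]
Therefore
\[
\langle t_0,\mathcal K(t)\rangle=\frac12\sum_{m\ge0}\frac1{m!}\sum_{w_0,\dots,w_m}\kappa_{w_0,\dots,w_m}\Tr(t_0t_{w_0})\prod_{i=1}^m\frac{\Tr\,t_{w_i}}{2|w_i|},
\]
where the words use the letters $1,\dots,L$ and only $w_0$ may be empty.

Fix the lengths, with sum $k$. The traces define a perfect matching $\mathfrak a$ of the $2k+2$ index slots. By Wick's formula, the squared $B$-norm is a sum over the oriented permutations $\sigma$ of the $k+1$ factors. The term for $\sigma$ is at most $\|\kappa\|_2^2\,n^{c(\mathfrak a,\sigma\mathfrak a)-k-1}$, where $c$ counts the loops formed by two matchings.

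A permutation fixing $\mathfrak a$ is determined by the image of one slot from each trace. So each matching equals $\sigma\mathfrak a$ for at most $(2k+2)^{m+1}$ values of $\sigma$. Moreover $\sum_{\mathfrak b}n^{c(\mathfrak a,\mathfrak b)}=n(n+2)\cdots(n+2k)\le2n^{k+1}$. Thus the squared norm is at most $2(2k+2)^{m+1}\|\kappa\|_2^2$. There are at most $(k+1)^m$ choices of lengths, so \eqref{cum} gives
\[
\|\mathcal K_{\le D}\|_B\le2r\sum_{k\le r^{1/5}}\sqrt{k+1}\,\mu^{k/2}\sum_{m\ge0}\Big(\frac{C(k+1)^{9/2}}r\Big)^m=O(r).
\]

\medskip\noindent\textbf{Step 5: Proof of Theorem \ref{thm:lower}.}
Choose $\gamma<\gamma'<\min\{1,K\gamma\}$ and put $\theta'=\gamma'\theta_L$. If $L\to\infty$, use prior (II). If $L$ is fixed, multiply the tuple in Proposition \ref{prop}(b) by $\sqrt{\theta'}$ and use prior (I), with $\eta$ small. In both cases the spectrum of $\theta^{-1}\sum_lR_l^2$ lies in a fixed compact subset of $(1,K)$ with probability tending to one. This follows from Step 1 in case (II), and from the theorem of \cite{cgv} in case (I). The actual cores are $(X\T X)^{1/2}R_l(X\T X)^{1/2}$. Since $X\T X=I+o_P(1)$, the prior gives mass $1-o(1)$ to $\mathcal P(\theta)$.

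\medskip\noindent\textbf{Step 6: Proof of Theorem \ref{thm:ensemble}(b).}
The trace $\tau$ is faithful. So by \eqref{growth}, for every $C'$ there is a symmetric $f$ with $\|f\|_*=1$ and $\tau(f(y(s)))\ge C'$. The constants in \eqref{m1} are polynomial in the norms of the cores, which have bounded moments. Thus $M=\wick{f(A)}$ has $\E\|M\|_F^2\le(1+o(1))n$ and $\E\,\Tr MP\ge(C'-o(1))r$. This violates \eqref{corr} if $C'>C$.

Now split with $\eps$ so small that $\nu$ remains above $1$. Run Algorithm 1 with $T=1$ and one such $f$, chosen for $A'$ with $C'=3$. With probability tending to one, $M\preceq2I+\Lambda VV\T$ for a constant $\Lambda$. So $\Tr Q(V)\ge(1/\Lambda-o_P(1))r$. Also $\Tr\,\Phi(Q(V))\ge c\,\Tr Q(V)$, because $\sum_ly_l(s)^2$ is invertible. Lemma \ref{lem:svd} gives $\Tr Q(V_1)\ge(c'-o_P(1))r$ with $c'>0$. \qed

\section{Proof of Proposition \ref{prop}}\label{app:prop}
Define $q\in(0,1]$ by $q+1/q=L$. Then $\theta_L=(1+q)/(2\sqrt q)$.

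\begin{lemma}\label{lem:J}
There are operators $J_1,\dots,J_L$ with
\begin{equation}\label{J}
\sum_lJ_lJ_l^*=1,\qquad\sum_lJ_l^*J_l=\frac1q,\qquad\sum_lJ_l^2=0,\qquad J_l^*J_m+qJ_lJ_m^*=\delta_{lm},
\end{equation}
such that $\nu(J^*+zJ)\le(1+|z|^2)/\sqrt q$ for all $z\in\mathbb C$.
\end{lemma}
\begin{proof}
The relations are those of \cite{hn}, and we recall the construction. Let $q_0=0$ and $q_{j+1}=1/(L-q_j)$, so that $q_j\uparrow q$. Start from $\mathcal H_{-1}=0$ and $\mathcal H_0=\mathbb C$. Suppose the maps $J_l:\mathcal H_{j-1}\to\mathcal H_j$ make the column $(\sqrt{q_j}J_l)_l$ an isometry into $\mathcal H_j^L$. Define $\mathcal H_{j+1}$ and $J_l:\mathcal H_j\to\mathcal H_{j+1}$ by letting the column $(J_l^*)_l$ be an isometry onto the orthogonal complement of its range.

Then $\sum_lJ_lJ_l^*=1$ on $\mathcal H_{j+1}$ and $\sum_lJ_l^2=0$. On $\mathcal H_j$ we have $J_l^*J_m+q_jJ_lJ_m^*=\delta_{lm}$. Summing over $l=m$ gives $\sum_lJ_l^*J_l=1/q_{j+1}$, so the induction continues. The images of the $J_l$ in the Calkin algebra of $\bigoplus_j\mathcal H_j$ satisfy \eqref{J}.

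Let $b_l$ be the compression of $J_l^*+zJ_l$ to the levels $j_0\le j\le j_1$, where $j_0\ge1$. Let $Y$ act as $q^{j/2}$ on $\mathcal H_j$. Both $\sum_lb_lYb_l^*$ and $\sum_lb_l^*Yb_l$ are at most $cY$, with $c=(1+|z|^2)\sqrt q/q_{j_0}$. The composition of these two mutually adjoint positive maps thus has spectral radius at most $c^2$. This means $\nu(b)\le c$. Let $j_1\to\infty$, pass to the Calkin algebra, and let $j_0\to\infty$.
\end{proof}

For any self-adjoint tuple $R$, the last relation in \eqref{J} gives
\begin{equation}\label{qrel}
a^*a+qaa^*=1\otimes\sum_lR_l^2,\qquad a:=\sum_lJ_l\otimes R_l .
\end{equation}

\subsection{Proof of part (a)}
We claim that $a-za^*$ fails to be bounded below for some $|z|\le1$. Suppose not. At $z=-1$ it is self-adjoint, hence invertible. By connectedness it is invertible on the closed disc. Taking adjoints shows that it is invertible for all $z\in\mathbb C$, and that $a^*$ is invertible. Then $(a^*)^{-1}a$ has empty spectrum, which is impossible.

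Take such a $z$, and unit vectors $\xi$ with $a\xi-za^*\xi\to0$. By \eqref{qrel},
\[
\theta\le(q+|z|^2)\|a^*\xi\|^2+o(1),\qquad\|(a^*+\bar za)\xi\|=(1+|z|^2)\|a^*\xi\|+o(1).
\]
Haagerup's Cauchy--Schwarz inequality states that $\|\sum_lb_l\otimes R_l\|^2\le\nu(b)\nu(R)$ \cite[Chapter 7]{pisier03}. With Lemma \ref{lem:J} it gives $\|a^*+\bar za\|^2\le\nu(R)(1+|z|^2)/\sqrt q$. Therefore
\[
\nu(R)\ge\theta\sqrt q\,\frac{1+|z|^2}{q+|z|^2}\ge\frac{2\sqrt q}{1+q}\,\theta .\tag*{\qed}
\]

\subsection{Proof of part (b)}
For $L=2$ take $y_l=1/\sqrt2$. Assume from now on that $L\ge3$, so that $q<\sqrt2-1$.

\medskip\noindent\textbf{Step 1: A model for the semicircular variables.}
Let $\alpha_1,\alpha_2$ be isometries with orthogonal ranges on a Hilbert space $\mathcal H$. By \eqref{J}, the operators $\ell_l=\alpha_1\otimes J_l+\sqrt q\,\alpha_2\otimes J_l^*$ satisfy $\ell_l^*\ell_m=\delta_{lm}$. They define a representation of the Cuntz--Toeplitz algebra. Its kernel consists of compact operators, so it is faithful on $C^*(s)$. We may therefore identify
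\[
s_l=\ell_l+\ell_l^*=\alpha\otimes J_l+\alpha^*\otimes J_l^*,\qquad\alpha:=\alpha_1+\sqrt q\,\alpha_2^* .
\]
By \eqref{J}, $\sum_ls_l(Y\otimes1)s_l=\Phi_\alpha(Y)\otimes1$, where $\Phi_\alpha(Y):=\alpha Y\alpha^*+q^{-1}\alpha^*Y\alpha$.

\medskip\noindent\textbf{Step 2: A norm bound.}
We claim that every tuple $y_l=\beta\otimes J_l+\beta^*\otimes J_l^*$ satisfies
\begin{equation}\label{nubound}
\nu(y)\le\Big\|\sum_ly_l^2\Big\|\Big/\theta_L .
\end{equation}
Assume $\sum_ly_l^2\preceq1$, that is, $\beta^*\beta+q\beta\beta^*\preceq q$. We have $\sum_ly_l\otimes\bar y_l=\beta\otimes a+\beta^*\otimes a^*$, where $a=\sum_lJ_l\otimes\bar y_l$ satisfies $a^*a+qaa^*\preceq1$. After rescaling, it suffices to show the following. If $a_i^*a_i+qa_ia_i^*\preceq1+q$ for $i=1,2$, then $|\langle\xi,(a_1\otimes a_2)\xi\rangle|\le1$ for unit $\xi$.

Put $e=(1-q)/(1+q)$, so that $q<e<1$. Define
\[
g(t)=\frac{1+e}{2-t}-e,\qquad h(t)=2-g(1+q-qt).
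\]
Both are positive on $[0,1+q]$. Since $g$ is operator monotone there, $g(a_i^*a_i)+h(a_ia_i^*)\preceq2$. With $\delta=t-1$,
\[
g(t)h(t)=\frac{(1+\delta)(1+q\delta)+(e-q)(1-e)\delta^2}{(1-\delta)(1+q\delta)}\ge\frac{1+\delta}{1-\delta}\ge t^2 .
\]
Let $\phi(t_1,t_2)^2$ be the average of $g(t_1)$ and $g(t_2)$, and define $\psi$ from $h$ in the same way. Then $\phi\psi\ge\sqrt{t_1t_2}$. The polar decompositions of $a_1$ and $a_2$ give
\[
a_1\otimes a_2=\psi(a_1a_1^*,a_2a_2^*)\,c\,\phi(a_1^*a_1,a_2^*a_2),\qquad\|c\|\le1,
\]
where the two arguments act on different tensor factors. So $2|\langle\xi,(a_1\otimes a_2)\xi\rangle|\le\|\psi\xi\|^2+\|\phi\xi\|^2\le2$. This proves \eqref{nubound}.

It remains to rescale $s$ so that its sum of squares is close to $1$ in norm. We first do this with arbitrary operators, and then with polynomials in $s$.

\medskip\noindent\textbf{Step 3: Scaling $\alpha$ to an isometry.}
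Fix a small $\eta>0$. Since $\alpha-z\alpha^*=(\alpha_1-z\sqrt q\alpha_2)+(\sqrt q\alpha_2^*-z\alpha_1^*)$,
\[
\|(\alpha-z\alpha^*)\xi\|\ge\Big(\sqrt{1+q|z|^2}-\sqrt{q+|z|^2}\Big)\|\xi\| .
\]
So $\alpha-z\alpha^*$ is left invertible for $|z|<1$. By Allan's theorem \cite{allan}, a holomorphic operator function on the disc that is left invertible at each point has a holomorphic left inverse. Write it as $\sum_i\Lambda_iz^i$. Then
\[
\Lambda_0\alpha=1,\qquad\Lambda_i\alpha=\Lambda_{i-1}\alpha^*,\qquad\|\Lambda_i\|\le e^{o(i)} .
\]
Call $(\xi_i)_{i\ge0}$ a \emph{path} if $\alpha\xi_i=\alpha^*\xi_{i+1}$ for all $i$. Every path satisfies $\xi_0=\Lambda_N\alpha\xi_N$. Every $\xi_0$ starts the path $\xi_{i+1}=\Lambda_i^*\alpha\xi_0$, which grows subexponentially.

We now change norms, as in Rota's similarity theorem. Choose $N$ with $e^{-\eta N}\|\Lambda_N\alpha\|^2\le\eta$, and put $w_i=e^{-\eta|i-N|}$. Define
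\[
|\xi|_1^2=\min_{\text{paths with }\xi_0=\xi}\ \sum_{i\ge0}w_i\|\xi_i\|^2,\qquad|\zeta|_2=\min\{|\xi|_1:\alpha^*\xi=\zeta\}.
\]
These are Hilbert norms equivalent to the original one. As a map from the first to the second, $\alpha^*$ is a coisometry. Moreover $|\alpha\xi|_2^2$ is the minimum of $\sum_{i\ge1}w_{i-1}\|\xi_i\|^2$ over paths with $\xi_0=\xi$. We have $w_{i-1}/w_i=e^{\pm\eta}$ and $w_0\|\xi_0\|^2\le\eta w_N\|\xi_N\|^2$. So $|\alpha\xi|_2=(1+O(\eta))|\xi|_1$.

Write $|\xi|_1=\|D_2^{-1}\xi\|$ and $|\zeta|_2=\|D_1\zeta\|$, with $D_1,D_2$ positive and invertible. On $\mathcal H\oplus\mathcal H$ put
\[
D=D_1\oplus D_2,\qquad\tilde\alpha=\begin{pmatrix}0&\alpha\\\alpha&0\end{pmatrix}.
\]
We have shown that $D\tilde\alpha D$ is within $O(\eta)$ of an isometry $v$.

Let $t_j=q(1-(-q)^{j+1})/(1+q)$, so that $t_{-1}=0$ and $t_{j-1}+t_j/q=1$. Put $k_0=1$ and $k_{j+1}^2=t_j/k_j^2$. Since $t_j$ converges geometrically, the $k_j$ are bounded above and below in terms of $q$. In the Wold decomposition of $v$, let $k$ act as $k_j$ on $v^j\ker v^*$ and as $(q/(1+q))^{1/4}$ on the unitary part. Then $\Phi_{kvk}(1)=1$. Hence $Y=Dk^2D$ satisfies
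\begin{equation}\label{approx}
kD\,\Phi_{\tilde\alpha}(Y)\,Dk=1+O(\eta),\qquad kD\,Y^{-1}Dk=1,
\end{equation}
with a constant depending only on $q$.

\medskip\noindent\textbf{Step 4: Scaling by polynomials.}
Let $d(Y,Y')=\|\log(Y^{-1/2}Y'Y^{-1/2})\|$ be the Thompson metric, which is complete on positive invertible operators. Congruences and inversion preserve $d$. The maps $\Phi_\alpha$ and $\Phi_{\tilde\alpha}$ do not increase it. For $0<p<1$, taking $p$-th powers contracts it by the factor $p$.

So the iterates of $Y'\mapsto\Phi_\alpha(Y')^{-p}$, started at $1$, converge in norm to a fixed point $Y_p$. By Step 1 and the functional calculus, $Y_p^{1/2}\otimes1$ is a norm limit of real symmetric polynomials in $s$. The operator $\tilde Y_p=Y_p\oplus Y_p$ is the corresponding fixed point for $\tilde\alpha$. By \eqref{approx}, $d(\Phi_{\tilde\alpha}(Y)^{-1},Y)=O(\eta)$, and therefore
\[
d(\tilde Y_p,Y)\le p\,d(\tilde Y_p,Y)+O(\eta)+(1-p)\|\log Y\| .
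\]
Thus $\limsup_{p\to1}(1-p)\|\log Y_p\|=O(\eta)$. Since $Y_p$ does not depend on $\eta$, this limit is zero.

Put $y_l=(Y_p^{1/2}\otimes1)s_l(Y_p^{1/2}\otimes1)$. Then $\sum_ly_l^2=Y_p^{1-1/p}\otimes1$, which tends to $1$ in norm as $p\to1$. The tuple has the form required in \eqref{nubound}. Approximating $Y_p^{1/2}\otimes1$ by a symmetric polynomial in $s$ completes the proof. \qed

\end{document}
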